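\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{recall}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\BPP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\dR}{\mathrm{dR}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\labelenumi}{(\alph{enumi})}

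\title[A short proof of degeneration for lifts to $\BP{n-1}$]
{A short proof of Hodge--de Rham degeneration for categories that lift to $\BP{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Devalapurkar proved that the Hodge--de Rham spectral sequence of a smooth and proper $\FF_p$-scheme of dimension $<p^n$ degenerates, provided that its Hochschild--Kostant--Rosenberg spectral sequence degenerates and its category of quasicoherent sheaves lifts to $\BP{n-1}$. We give a simpler proof. As in the original, a criterion of Mathew turns the problem into one about torsion in topological Hochschild homology. We exclude this torsion with one adjunction and one parity count, using only that $\BP{n-1}$ is an $\E{2}$-ring whose mod $p$ homology is polynomial on even classes in a range.
\end{abstract}

\maketitle

Over a perfect field of characteristic $p>0$, the Hodge--de Rham spectral sequence of a smooth and proper scheme $X$ can have nonzero differentials. Deligne and Illusie \cite{DI} showed that it has none when $X$ lifts modulo $p^2$ and $\dim(X)<p$. By an example of Petrov \cite{Pet}, some bound on the dimension is needed even when $X$ lifts to the Witt vectors.

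Devalapurkar \cite{Dev} discovered that the bound can be raised to $p^n$ if the category $\QCoh(X)$ lifts further, to the ring spectrum $\BP{n-1}$, and the Hochschild--Kostant--Rosenberg (HKR) spectral sequence degenerates. The argument follows Mathew's proof \cite{Mat} of Kaledin's noncommutative degeneration theorem. Its main step is to trivialize a map of truncated $\E{2}$-rings by comparison with complex cobordism. We show here that no such trivialization is needed.

\begin{recall}\label{quartet}
Write $k=\FF_p$, and let $X$ be smooth and proper over $k$. Four spectral sequences lead from Hodge cohomology to periodic cyclic homology \cite[Definition 3.1]{ABM}; below, $u$ is a periodicity class of degree $-2$.
\begin{align*}
\text{HKR:}&& \H^s(X;\Omega^t_{X/k})&\Rightarrow \pi_{t-s}\HH(X/k),\\
\text{Tate:}&& \pi_*\HH(X/k)[u^{\pm1}]&\Rightarrow \pi_*\HP(X/k),\\
\text{Hodge--de Rham:}&& \H^s(X;\Omega^t_{X/k})&\Rightarrow \H^{s+t}_\dR(X/k),\\
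\text{de Rham-to-$\HP$:}&& \H^{-*}_\dR(X/k)[u^{\pm1}]&\Rightarrow \pi_*\HP(X/k).
\end{align*}
To \emph{degenerate} is to do so at the displayed page, which is $E_1$ for the third and $E_2$ for the others. Let $h$ be the sum of the Hodge numbers, and let $c=\dim\pi_0\HP(X/k)+\dim\pi_1\HP(X/k)$. The four spectral sequences give, in order, the four inequalities
\begin{equation}\label{count}
h\geq \dim\pi_*\HH(X/k)\geq c,\qquad h\geq \dim\H^*_\dR(X/k)\geq c,
\end{equation}
and each degenerates exactly when its inequality is an equality. The Tate spectral sequence is defined for every $k$-linear $\infty$-category, and that of $X$ is that of $\QCoh(X)$.
\end{recall}

Fix $0\leq n\leq\infty$, and let $R$ be a $p$-completed $\E{3}$-form of $\BP{n-1}$, as provided by \cite[Theorem A]{HW}. Thus $R$ is the quotient of $\BPP$ by generators $v_n,v_{n+1},\dots$ with $|v_i|=2p^i-2$. We have $R=k$ for $n=0$ and $R=\BPP$ for $n=\infty$, in which case all bounds involving $p^n$ are vacuous. After $p$-completion, the cofiber of the ring map $\BPP\to R$ has homotopy only in degrees $\geq 2p^n-1$. So this map is an isomorphism on mod $p$ homology in degrees $\leq 2p^n-3$. Since $\H_*(\BPP;k)$ is polynomial on classes of degrees $2p^i-2$, $i\geq1$ \cite[\S4.1]{Rav}, we obtain:
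\begin{equation}\label{poly}
\parbox{0.82\textwidth}{in degrees $\leq 2p^n-3$, the algebra $\H_*(R;k)$ agrees with a polynomial algebra on classes of positive even degree.}
\end{equation}
Apart from \eqref{poly}, we only use that $R$ is a connective $\E{2}$-ring with an $\E{2}$-map to $k$.

A \emph{lift} of a $k$-linear $\infty$-category $\cC$ to $R$ is a left $\LMod_R$-module $\tC$ in presentable $\infty$-categories, with a $k$-linear equivalence $\Mod_k\otimes_{\LMod_R}\tC\simeq\cC$. As usual, smooth and proper categories are in particular compactly generated \cite[Chapter 11]{SAG}, and Hochschild invariants are those of the compact objects. The result to be proved is the following.\footnote{In \cite{Dev} the lift is smooth and proper and $\dim(X)<p^n$, though the argument there also allows equality. For other perfect ground fields, see Remark \ref{perfect}.}

\begin{theorem}[{\cite[Theorem 2]{Dev}}]\label{main}
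Let $X$ be a smooth and proper $\FF_p$-scheme with $\dim(X)\leq p^n$. Assume that
\begin{enumerate}
\item the HKR spectral sequence of $X$ degenerates, and
\item $\QCoh(X)$ has a compactly generated (for instance, a smooth and proper) lift to $\BP{n-1}$.
\end{enumerate}
Then the Hodge--de Rham and de Rham-to-$\HP$ spectral sequences of $X$ both degenerate.
\end{theorem}

The category $\QCoh(X)$ is smooth and proper, and the HKR spectral sequence confines its Hochschild homology to degrees $[-p^n,p^n]$. If the HKR and Tate spectral sequences degenerate, then $h=c$, so all the inequalities in \eqref{count} are equalities (compare \cite[Remark 3.6]{ABM}). Theorem \ref{main} therefore follows from its noncommutative form:

\begin{prop}[{\cite[Proposition 3]{Dev}}]\label{nc}
Let $\cC$ be a smooth and proper $k$-linear $\infty$-category whose Hochschild homology lies in degrees $[-p^n,p^n]$. If $\cC$ has a compactly generated lift to $R$, then its Tate spectral sequence degenerates.
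\end{prop}

\begin{remark}
The key step in \cite{Dev} is Proposition 9 there: the map $\THH(R)\to\THH(k)$, truncated to degrees $\leq 2p^n-1$, factors through $k$ as an $\E{2}$-map. Its proof uses an augmentation $\THH(R)\to R$, the calculation of $\pi_*\THH(R;k)$, the fact that $\BPP$ is an $\E{4}$-retract of $\MU$, the equivalence $\THH(\MU)\simeq\MU[\mathrm{SU}]$ of $\E{\infty}$-rings, and an even cell structure on $\mathrm{BU}\langle 6\rangle$. We use neither that proposition nor any of these five inputs. We also avoid the subsequent passage to truncated modules. The only calculation we make is a reduction to the homology of $\mathbf{CP}^\infty$.
\end{remark}

\begin{remark}
Several ideas below are borrowed. The reduction to $\sigma$-torsion and the closing degree count are Mathew's \cite[Propositions 3.4 and 3.8]{Mat}. That the theorem comes down to parity is already visible in \cite{Dev}. Iterated bar constructions go back to Eilenberg and Mac Lane \cite{EM}, and evenness of the twofold bar construction of a polynomial algebra is a standard tool for $\E{2}$-rings; see for example \cite[Appendix B]{Wag}. Finally, the module $Q$ in Lemma \ref{torsion} stands in for the relative theory $\THH(k/R)$, and comparing absolute with relative $\THH$ is a technique familiar from \cite{HW,HRW}. Our contribution is the observation that a single map to $Q$ bounds the torsion in an arbitrary module that lifts.
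\end{remark}

We turn to the proof. Undecorated tensor products are over the sphere. Put $T=\THH(k)$, so that $\pi_*T=k[\sigma]$ with $|\sigma|=2$ by B\"okstedt's theorem. For any $T$-module $P$, the cofiber sequence $\Sigma^2T\to T\to k$ gives an exact sequence
\begin{equation}\label{les}
\pi_{i+3}(k\otimes_TP)\xrightarrow{\ \partial\ }\pi_iP\xrightarrow{\ \sigma\ }\pi_{i+2}P\longrightarrow\pi_{i+2}(k\otimes_TP).
\end{equation}
Like \cite{Dev}, we quote the following facts from \cite[\S2 and Proposition 3.4]{Mat}; they make no reference to lifts. If $\cC$ is smooth and proper over $k$, then $\THH(\cC)$ is a perfect $T$-module, $k\otimes_T\THH(\cC)\simeq\HH(\cC/k)$, and the Tate spectral sequence of $\cC$ degenerates if and only if $\pi_*\THH(\cC)$ has no $\sigma$-torsion. So it remains to prove:

\begin{prop}\label{tf}
Under the hypotheses of Proposition \ref{nc}, multiplication by $\sigma$ is injective on $\pi_*\THH(\cC)$.
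\end{prop}

A compactly generated lift $\tC$ enters only through the standard base change formula\footnote{Here is a proof. There is a map from right to left because $\THH$ is symmetric monoidal. Both sides commute with filtered unions of thick subcategories of compact objects of $\tC$, so we may assume that $\tC$ has a compact generator, with endomorphism ring $E$. By \cite[\S4.8.5]{HA}, $E$ is a left $R$-module in $\E{1}$-rings, and $\cC$ is the category of modules over $|k\otimes R^{\otimes\bullet}\otimes E|$. On $\E{1}$-rings, $\THH$ commutes with tensor products and geometric realizations, and the formula follows.}
\begin{equation}\label{bc}
\THH(\cC)\simeq T\otimes_{\THH(R)}\THH(\tC).
\end{equation}
View the $\E{2}$-ring $R$ as an algebra in $\E{1}$-rings, and form its cyclic bar construction there. Applying $R\to k$, first to the coefficients and then to the other factors, gives maps of simplicial $\E{1}$-rings
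\[
R\otimes R^{\otimes\bullet}\longrightarrow k\otimes R^{\otimes\bullet}\longrightarrow k\otimes k^{\otimes\bullet}.
\]
Their realizations factor the map $\THH(R)\to T$ as
\[
\THH(R)\longrightarrow B\longrightarrow T,\qquad B=\THH(R;k),
\]
where the second arrow is a map of augmented $\E{1}$-algebras over $k$. Note that the middle simplicial object is also the bar construction $A^{\otimes_k\bullet}$ of the augmented $\E{2}$-algebra $A=k\otimes R$ over $k$. We need one fact about $B$.

\begin{prop}\label{even}
The group $\pi_i(k\otimes_Bk)$ vanishes for every odd $i<2p^n$.
\end{prop}

\begin{proof}
The spectrum $k\otimes_Bk=|B^{\otimes_k\bullet}|$ is the realization of the twofold bar construction of $A$, the bisimplicial $k$-module $([a],[b])\mapsto A^{\otimes_k ab}$. By the K\"unneth formula, applying $\pi_*$ levelwise gives the twofold bar construction $H^{\otimes_k ab}$ of the graded-commutative augmented algebra $H=\H_*(R;k)$. The skeletal filtration of the diagonal yields a first-quadrant spectral sequence
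\[
E^2_{s,t}\Rightarrow\pi_{s+t}(k\otimes_Bk).
\]
By the Eilenberg--Zilber theorem, $E^2_{s,t}$ is the part of internal degree $t$ in the $s$th homology of the total complex of $H^{\otimes_k ab}$. We show that it vanishes when $s+t$ is odd and less than $2p^n$.

The bisimplicial object is constant with value $k$ along the axes $a=0$ and $b=0$. Its normalized total complex is therefore $k$ for $s=0$ and zero for $s=1$. So we may assume $s\geq2$, and then $t\leq 2p^n-3$. The group $E^2_{s,t}$ depends only on $H$ in degrees $\leq t$. By \eqref{poly}, we may thus replace $H$ with a polynomial algebra on even classes.

Now only even $t$ occur, and it suffices to see that only even $s$ occur. By the K\"unneth formula again, we may take $H=k[x]$. Since $|x|$ is even, no signs arise and we can forget the internal grading. As an augmented algebra, $k[x]$ is then the monoid algebra of $\mathbf{N}$, with generator $1+x$. Its twofold bar construction computes the homology of the twofold classifying space of $\mathbf{N}$. This space is $K(\Z,2)=\mathbf{CP}^\infty$, whose homology lies in even degrees.
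\end{proof}

\begin{lemma}\label{torsion}
Let $M$ be any left $B$-module, and let $P=T\otimes_BM$. If $x\in\pi_aP$ is not divisible by $\sigma$, then $\sigma^jx\neq0$ for all $0\leq j<p^n$.
\end{lemma}

\begin{proof}
First consider $Q=T\otimes_Bk$, for which $k\otimes_TQ=k\otimes_Bk$. By \eqref{les} and Proposition \ref{even}, the map $\sigma\colon\pi_{2i}Q\to\pi_{2i+2}Q$ is injective whenever $2i+3<2p^n$. Hence $\sigma^j$ is injective on $\pi_0Q$ for $j<p^n$.

Next, shift $M$ so that $a=0$. By \eqref{les}, the image $\bar x$ of $x$ in $\pi_0(k\otimes_TP)=\pi_0(k\otimes_BM)$ is nonzero. Because $k$ is a field, there is a $k$-linear map $\ell\colon k\otimes_BM\to k$ with $\ell(\bar x)\neq0$. Let $g\colon M\to k$ be the adjoint $B$-linear map, and put $f=T\otimes_Bg\colon P\to Q$. The two $T$-linear maps
\[
P\xrightarrow{\ f\ }T\otimes_Bk\xrightarrow{\ \mathrm{mult}\ }k
\qquad\text{and}\qquad
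P\longrightarrow k\otimes_BM\xrightarrow{\ \ell\ }k
\]
agree, since both are adjoint to $g$. Thus $f(x)\neq0$ in $\pi_0Q$, and so $f(\sigma^jx)=\sigma^jf(x)\neq0$ for $j<p^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tf}]
Let $P=\THH(\cC)$. By \eqref{bc}, we have $P\simeq T\otimes_BM$ with $M=B\otimes_{\THH(R)}\THH(\tC)$, so Lemma \ref{torsion} applies to $P$.

Suppose that $\sigma$ kills a nonzero homogeneous class $y\in\pi_*P$. Being perfect, $P$ is bounded below. We can therefore write $y=\sigma^{j-1}x$, where $j\geq1$ and $x\in\pi_aP$ is not divisible by $\sigma$. Since $\sigma^jx=0$, the lemma gives $j\geq p^n$; for $n=\infty$ this is already absurd. By \eqref{les}, the class $x$ has nonzero image in $\pi_a\HH(\cC/k)$, while $y\in\pi_{a+2j-2}P$ is the image under $\partial$ of a nonzero class in $\pi_{a+2j+1}\HH(\cC/k)$. These two degrees differ by $2j+1>2p^n$, so they cannot both lie in $[-p^n,p^n]$. This is a contradiction.
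\end{proof}

Proposition \ref{nc} and Theorem \ref{main} are now proved. We end with two comments on the reach of the argument.

\begin{remark}
The same proof applies to any connective $\E{2}$-ring $R$ with an $\E{2}$-map to $k$ that satisfies \eqref{poly}. For $n\geq1$, a lift to the Postnikov truncation $\tau_{\leq 2p^n-3}\BPP$ is therefore enough. For $n=\infty$, one can take $R$ to be $\MU$ or the sphere; the latter case is \cite[Example 3.5]{Mat}. Moreover, Lemma \ref{torsion} holds in all degrees, whereas \cite[Lemma 10]{Dev} controls only the lowest $2p^n$ degrees. So if $\cC$ lifts to $\BP{n-1}$, then every nonzero summand of $\pi_*\THH(\cC)$ of the form $k[\sigma]/\sigma^j$, up to shift, has $j\geq p^n$. This requires no bound on Hochschild homology.
\end{remark}

\begin{remark}\label{perfect}
Let $K$ be any perfect field of characteristic $p$, and let $R_K$ be the extension of $R$ along $\Z_p\to W(K)$, so that $k\otimes_RR_K\simeq K$. Suppose that $\cC$ is smooth and proper over $K$ and has a compactly generated lift to $R_K$. Restricting scalars gives a compactly generated lift to $R$ of the underlying $k$-linear category. Neither \eqref{bc} nor Lemma \ref{torsion} requires smoothness or properness, so both still apply. The quoted results of \cite{Mat} and the count \eqref{count} hold over $K$, and $\pi_*\THH(K)=K[\sigma]$ for the same class $\sigma$. In particular, $\THH(\cC)$ is bounded below and $k\otimes_T\THH(\cC)\simeq\HH(\cC/K)$. The proof above thus gives Proposition \ref{nc} and Theorem \ref{main} over $K$ as well.
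\end{remark}

\begin{thebibliography}{ABM21}

\bibitem[ABM21]{ABM}
B.~Antieau, B.~Bhatt, and A.~Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma \textbf{9} (2021), e49.

\bibitem[Dev23]{Dev}
S.~K. Devalapurkar, \emph{Lifting to truncated Brown-Peterson spectra and Hodge-de Rham degeneration in characteristic $p>0$}, arXiv:2303.00739.

\bibitem[DI87]{DI}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[EM53]{EM}
S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. (2) \textbf{58} (1953), 55--106.

\bibitem[HRW22]{HRW}
J.~Hahn, A.~Raksit, and D.~Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

\bibitem[HW22]{HW}
J.~Hahn and D.~Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. (2) \textbf{196} (2022), 1277--1351.

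\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Lur18]{SAG}
J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem[Mat20]{Mat}
A.~Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. \textbf{24} (2020), 2675--2708; arXiv:1710.09045.

\bibitem[Pet23]{Pet}
A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem[Rav86]{Rav}
D.~C. Ravenel, \emph{Complex Cobordism and Stable Homotopy Groups of Spheres}, Academic Press, 1986.

\bibitem[Wag25]{Wag}
F.~Wagner, \emph{$q$-de Rham cohomology and topological Hochschild homology over $\mathrm{ku}$}, arXiv:2510.06057.

\end{thebibliography}

\end{document}
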